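# Fault-tolerant sourcewise distance preservers without sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodwin, Grandoni, Parter and Vassilevska Williams showed that every unweighted graph has a subgraph with $\widetilde O(f|S|^{1/2^f}n^{2-1/2^f})$ edges that preserves all distances from a source set $S$ under any $f$ failures, and that it can be found in $O(fnm)$ time. We give a short, self-contained proof. It uses no randomness, no distance thresholds, no division into short and long detours, and no tie-breaking rule. The algorithm is deterministic, tolerates any mixture of edge and vertex failures, and outputs at most $4|S|^{1/2^f}n^{2-1/2^f}$ edges.

## 1. Introduction

Let $G=(V,E)$ be a simple unweighted graph, directed or undirected, with $n$ vertices and $m\ge 1$ edges. Let $S\subseteq V$ be a set of $\sigma\ge1$ sources. A spanning subgraph $H$ is an *$f$-fault-tolerant ($f$-FT) $S\times V$ preserver* if

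$$\operatorname{dist}_{H-F}(s,t)=\operatorname{dist}_{G-F}(s,t)$$

for every set $F$ of at most $f$ faults, every $s\in S\setminus F$ and every $t\in V\setminus F$. Depending on the model, $F$ ranges over subsets of $E$ (edge faults), of $V$ (vertex faults), or of $V\cup E$ (mixed faults). A preserver for mixed faults is a preserver in both other models.

### Previous results

For $f=1$, Parter and Peleg [7] proved the tight bound $\Theta(\sigma^{1/2}n^{3/2})$ on the number of edges. For $f=2$, the tight bound is $\Theta(\sigma^{1/3}n^{5/3})$, by Parter [5] and Gupta and Khan [4]. For every fixed $f$, Parter [5] proved the lower bound $\Omega(\sigma^{1/(f+1)}n^{2-1/(f+1)})$. The general upper bound is the main theorem of Bodwin, Grandoni, Parter and Vassilevska Williams.

> **Theorem A** ([1, Theorem 2.1 of the arXiv version]). For every directed or undirected unweighted graph, every source set $S$ and every integer $f\ge1$, one can construct in $O(fnm)$ time an $f$-FT $S\times V$ preserver with $\widetilde O(f\sigma^{1/2^f}n^{2-1/2^f})$ edges. This holds for edge faults and for vertex faults.

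To my knowledge, this exponent is still the best known for $f\ge3$ (see [8] for recent related work), and the proof in [1] is the simplest published proof of the full theorem. That proof is randomized. Its authors remark that it can be derandomized, but defer the details. Later papers [2, 6] quote or use the size bound without logarithmic factors. Parter [6] also gives simple alternative constructions for one and two edge faults in undirected graphs. These again rely on sampling, distance thresholds and consistent tie-breaking.

### What is new

> **Theorem 1.** For every directed or undirected unweighted graph, every source set $S$ and every integer $f\ge1$, a deterministic algorithm constructs in $O(fnm)$ time an $f$-FT $S\times V$ preserver for mixed faults with at most
> $$4\,\sigma^{1/2^f}\,n^{2-1/2^f}$$
> edges.

Theorem 1 implies all of Theorem A, including the running time. It does not improve the exponent. The main contribution is the simpler proof. Determinism, mixed faults and a constant independent of $f$ come with it at no extra cost.

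The starting point is a recursion that is described in [1, Section 2] and then rejected. Take a shortest-path tree from the sources to a target $t$, keep its edges at $t$, remove the tree, and repeat with *all* its vertices as sources. The objection in [1] is that this can create $\Omega(n)$ sources, and hence $\Omega(n)$ edges at $t$. The thresholds, the sampling and the resulting case analysis are introduced to keep the number of sources small.

We show that none of this is needed. The recursion may create many sources, but it cannot create many sources *close to $t$*, and this suffices to bound the number of edges kept (Lemma 3).

**Credit.** Keeping only last edges is an idea from [7]. Peeling $f+1$ trees per target, and deleting arcs into the new sources to handle vertex faults, are from [1]. The observation that one of $f+1$ disjoint paths survives $f$ faults is standard; see, for example, [3]. Lemma 3 extends the one-fault count of [7], in which disjoint detours have lengths at least $1,2,3,\dots$, to a form that can be iterated. Related counts for two faults appear in [4, 5]. The proof below uses no result from these papers.

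## 2. The algorithm

Regard an undirected edge as two opposite arcs that fail together. The edge is put in $H$ if either of its arcs is selected.

Start with no edges in $H$. For each target $t\in V$, set $G_0=G$ and $S_0=S\setminus\{t\}$, and do the following for $i=0,1,\dots,f$.

> 1. Compute any breadth-first tree of shortest paths to $t$ in $G_i$. Let $T_i$ be the subtree formed by the root $t$ and the tree paths from the vertices of $S_i$ to $t$. Vertices of $S_i$ that cannot reach $t$ are ignored.
> 2. Let $A_i$ be the set of arcs of $T_i$ with head $t$. Add $A_i$ to $H$.
> 3. Let $S_{i+1}=V(T_i)\setminus\{t\}$. Obtain $G_{i+1}$ from $G_i$ by deleting $A_i$ and every arc whose head is in $S_{i+1}$.

**Running time.** After isolated vertices are discarded, at most $2m$ vertices remain, so each round takes $O(m)$ time. There are at most $(f+1)n$ rounds, for a total of $O(fnm)$.

Below, $G_i$, $S_i$, $T_i$ and $A_i$ always refer to the target $t$ under discussion.

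## 3. Correctness

**Lemma 2.** *Let $F\subseteq V\cup E$ with $|F|\le f$, and let $s\in S$ and $t\ne s$. If $G-F$ contains an $s$–$t$ path, then some shortest $s$–$t$ path of $G-F$ has its last arc in $A_0\cup\dots\cup A_f$.*

*Proof.* Let $P$ be a shortest $s$–$t$ path in $G-F$. We may assume that its last arc lies in no $A_i$. Write $P[x,t]$ for the suffix of $P$ starting at $x$.

*Each round sees a suffix of $P$.* For $i=0,\dots,f$ we find a vertex $x_i\in S_i$ on $P$ such that $P[x_i,t]$ lies in $G_i$. Take $x_0=s$. Given $x_i$, note that it reaches $t$ in $G_i$, so it belongs to $T_i$ and hence to $S_{i+1}$. Let $x_{i+1}$ be the last vertex of $P$ in $S_{i+1}$. Then $P[x_{i+1},t]$ is contained in $P[x_i,t]$, has no arc with head in $S_{i+1}$, and has no arc in $A_i$. So it lies in $G_{i+1}$.

Let $Q_i$ be the path from $x_i$ to $t$ in $T_i$. Its last arc is in $A_i$. Since it is a shortest path in $G_i$,

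$$|Q_i|\le |P[x_i,t]|. \tag{1}$$

*Some $Q_i$ avoids $F$.* Let $i<j$. As $Q_j$ lies in $G_{i+1}$, none of its arcs has its head in $V(Q_i)\setminus\{t\}$. So $Q_i$ and $Q_j$ have no common inner vertex, and a common edge would have to be the last arc of both. That is impossible, because $A_i$ is absent from $G_{i+1}$. The endpoints of all the $Q_i$ lie on $P$, so they are not in $F$. Hence each element of $F$ lies on at most one of the $f+1$ paths $Q_0,\dots,Q_f$, and some $Q_i$ avoids $F$.

For this $i$, replace $P[x_i,t]$ by $Q_i$. By (1), the result is an $s$–$t$ walk in $G-F$ of length at most $|P|$. It is therefore a shortest path, and its last arc is in $A_i$. ∎

To see that $H$ is a preserver, fix $F$ and $s\in S\setminus F$. Since $H\subseteq G$, it suffices to show that $\operatorname{dist}_{H-F}(s,t)\le d$ whenever $d=\operatorname{dist}_{G-F}(s,t)$ is finite. We use induction on $d$, the case $d=0$ being trivial. For $d\ge1$, Lemma 2 gives an arc $(u,t)$ of $H-F$ with $\operatorname{dist}_{G-F}(s,u)=d-1$. By induction $\operatorname{dist}_{H-F}(s,u)\le d-1$, so $\operatorname{dist}_{H-F}(s,t)\le d$.

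## 4. Size

*Level $j$* of a rooted tree is its set of vertices at depth $j$. The root forms level $0$.

**Lemma 3.** *Let $T$ be a rooted tree with at most $n$ vertices, and let $k>0$. Suppose that for every integer $r\ge1$, levels $1,\dots,r$ together contain at most $kr$ leaves. Then for every integer $r\ge1$, they contain at most $\sqrt{2nk}\cdot r$ vertices.*

*Proof.* Fix $r$, and let $w$ be the average size of levels $1,\dots,r$. One of these levels has at least $w$ vertices. From each vertex of that level, follow a path away from the root to a leaf. These paths are vertex-disjoint. For $j\ge r$, at most $kj$ of them end in levels $1,\dots,j$, so level $j+1$ has at least $w-kj$ vertices. Writing $y_+=\max(y,0)$ and summing over the levels,

$$n\;\ge\; wr+\sum_{j\ge r}(w-kj)_+\;\ge\;\sum_{j\ge0}(w-kj)_+\;\ge\;\int_0^{w/k}(w-kx)\,dx\;=\;\frac{w^2}{2k}.$$

Thus $w\le\sqrt{2nk}$. ∎

Fix a target $t$. Put $k_0=\sigma$ and $k_{i+1}=\sqrt{2nk_i}$, so that $k_i=2n\,(\sigma/(2n))^{1/2^i}$. We claim that for $i=0,\dots,f$,

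$$\text{levels }1,\dots,r\text{ of }T_i\text{ contain at most }k_i\,r\text{ vertices, for every }r\ge1. \tag{2}$$

For $i=0$ this holds because $T_0$ consists of at most $\sigma$ paths to the root. Assume (2) for $T_i$. Every non-root leaf of $T_{i+1}$ is in $S_{i+1}$, so it is a non-root vertex of $T_i$. Its depth in $T_i$ is at most its depth in $T_{i+1}$, because these depths are its distances to $t$ in $G_i$ and in the subgraph $G_{i+1}$. So for every $r$, levels $1,\dots,r$ of $T_{i+1}$ contain at most $k_ir$ leaves. Lemma 3 now gives (2) for $T_{i+1}$.

Taking $r=1$ in (2) gives $|A_i|\le k_i$. Let $q=(\sigma/(2n))^{1/2^f}$. If $q\le\frac12$, the number of arcs selected for $t$ is at most

$$k_f+k_{f-1}+\dots+k_0\;=\;2n\left(q+q^2+q^4+\dots+q^{2^f}\right)\;\le\;4nq.$$

If $q>\frac12$, the same bound holds because $t$ has fewer than $n$ incoming arcs. Summing over all targets,

$$|E(H)|\;\le\;4n^2q\;\le\;4\,\sigma^{1/2^f}n^{2-1/2^f}.$$

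This completes the proof of Theorem 1. ∎

## 5. Comparison with the original proof

Both proofs peel $f+1$ trees per target. The table shows how the remaining ingredients differ.

| | Proof in [1] | This proof |
|---|---|---|
| Next sources | Tree vertices within a tuned distance of $t$, plus a random sample | All non-root tree vertices |
| Probability | A hitting set for $O(n^{f+2})$ detours | None |
| Correctness | Backward induction over families of replacement paths, with separate claims for short and long detours | One of $f+1$ disjoint paths survives |
| Shortest-path ties | Broken consistently across subgraphs | Broken arbitrarily |
| Edge and vertex faults | Two versions of the algorithm | One algorithm and one argument |
| Size analysis | Balancing the threshold against the sample size | One count in a tree (Lemma 3) |
| Factor multiplying $\sigma^{1/2^f}n^{2-1/2^f}$ | $\widetilde O(f)$ | $4$ |
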